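\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Rcs}{R_\mathrm{CS}}
\newcommand{\Rpdf}{R_\mathrm{PDF}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Yt}{\tilde{Y}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\Yh}{\hat{Y}}
\newcommand{\Ib}{\bar{I}}
\newcommand{\hb}{\bar{h}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Ozgur}{\"Ozg\"ur}
\DeclareMathOperator{\Cg}{\mathsf{C}}
\DeclareMathOperator{\Var}{Var}

\title{The Worst-Case Gap to the Cutset Bound for\\ the Gaussian Two-Hop Relay Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

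\begin{document}
\maketitle

\begin{abstract}
For the Gaussian two-hop relay network with $N$ relays and $L$ destinations, partial decode--forward is known to come within $(1/2)\log N$ bits of the cutset bound. It is shown that the largest gap between the cutset bound and the multicast capacity is $(1/2)\log(N-\Theta(1/N))$. Letting one or two relays compress improves the known gap for every $N\ge2$, and a new converse shows that no coding scheme can improve it by more than $O(N^{-2})$ bits. Even with one destination the gap can approach $(1/2)\log((N+1)/2)$. The converse also gives an explicit capacity upper bound, computable in linear time, which partial decode--forward meets within $(1/2)\log\kappa+\log L+2.8$ bits. Here $\kappa$ is at most twice the largest number of relays whose received signal-to-noise ratios lie in one octave. This approximation has no other dependence on $N$.
\end{abstract}

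\section{Introduction}

Consider a source that must deliver one message to $L$ destinations and can reach them only through a layer of $N$ relays. The first hop is a Gaussian broadcast channel, and each destination observes the relays through a Gaussian multiple access channel. For $L=1$ this is the \emph{diamond network} of Schein and Gallager \cite{SG}. The capacity $C$ is unknown for $N\ge2$, and coding schemes are usually measured against the cutset bound $\Rcs$ \cite{EG}.

Quantize--map--forward \cite{ADT} and noisy network coding \cite{NNC} come within $O(N)$ bits of $\Rcs$. Chern and \Ozgur{} \cite{CO} reduced the gap to $O(\log N)$, as did Sengupta, Wang, and Fragouli \cite{SWF} for the diamond network. The best gap we know of is that of Li and Kim \cite[Th.~1]{LK}, whose partial decode--forward scheme with degraded message sets gives
\begin{equation}\label{eq:LK}
\Rcs-C\le\half\log N
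\end{equation}
for all channel gains and all $L$. For the symmetric diamond network, Niesen and Diggavi \cite{ND} obtained a gap of $1.8$ bits, independent of $N$.

Less is known in the opposite direction. Wu and \Ozgur{} \cite{WO}, using an argument of Courtade and \Ozgur{} \cite{CoO}, showed that a gap linear in the number of nodes is unavoidable for general Gaussian networks. Their networks are not of the present form. Improvements on the cutset bound are also known for one relay \cite{WBO,EGN} and for two relays with noiseless outgoing links \cite{WOPS,GLL}. These results do not tell whether the gap in \eqref{eq:LK} has to grow with $N$.

In this paper, we determine the worst-case gap up to $O(N^{-2})$ bits. Let $\Gamma_N$ be the supremum of $\Rcs-C$ over all $L$ and all channel gains. We prove in Theorem~\ref{thm:gap} that, for every $N\ge2$,
\[
\half\log\Bigl(N-\frac2N\Bigr)\le\Gamma_N\le\half\log\Bigl(N-\frac1{300N}\Bigr).
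\]
The right side improves on \eqref{eq:LK} by a very small amount, and the left side shows that this is the correct order of improvement. With a single destination, the worst-case gap is still at least $\half\log\frac{N+1}2$.

A substantially better approximation therefore needs a better upper bound, and our second result supplies one. If $S_1\ge\dots\ge S_N$ are the signal-to-noise ratios (SNRs) at the relays, define
\begin{equation}\label{eq:kappa}
\kappa:=\max_k\frac{S_k+\dots+S_N}{S_k}\le N.
\end{equation}
We prove in Theorem~\ref{thm:approx} that partial decode--forward is within $\half\log(43\kappa L^2)$ bits of the \emph{capacity}. For example, in a diamond network with $S_j\ge2S_{j+1}$ for all $j$, the gap is below $3.3$ bits for any $N$ and any second hop.

Both converses come from one tradeoff. A relay can convey what it hears down to its noise level only if it forwards some of that noise, or if the source codebook has a decodable layer that ends near this level. The first option costs rate at later cuts, and the second at earlier cuts. We quantify the tradeoff by Courtade's strong entropy power inequality \cite{Cou} and add the resulting constraints over the cuts. Forwarded noise is a familiar quantity in converses \cite{Ooh,WO,WBO}. The main difficulty here is that the destination sees only a sum, in which the noise of one relay may mask that of another.

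Section~\ref{sec:prelim} collects entropy inequalities, and Section~\ref{sec:model} fixes the model. Section~\ref{sec:scheme} presents the coding scheme and Section~\ref{sec:converse} the converse. The two theorems are proved in Sections~\ref{sec:gap} and~\ref{sec:approx}.

Our notation follows \cite{EGK,LK}. Logarithms are binary, $\Cg(x):=\half\log(1+x)$, $[x]^+:=\max(x,0)$, and $[a:b]$ is the set of integers from $a$ to $b$.

\section{Mathematical Preliminaries}\label{sec:prelim}

In this section all random vectors lie in $\mathbb R^n$ and have finite \emph{power} $\mathsf E\|\cdot\|^2/n$. We write $\Ib:=(2/n)I$ and $\hb:=(2/n)h$. The entropy power $\Nc(A|T):=2^{\hb(A|T)}/(2\pi e)$ is at most the power of $A$. The letters $Z,Z'$ denote fresh standard Gaussian vectors. The conditional entropy power inequality \cite[Ch.~2]{EGK} states that
\begin{equation}\label{eq:epi}
\Nc(A+\sqrt sZ\,|\,T)\ge\Nc(A|T)+s
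\end{equation}
when $Z$ is independent of $(A,T)$. We also need the following counterpart.

\begin{lemma}[{Courtade \cite[Th.~2]{Cou}}]\label{lem:cou}
If $B=A+\sqrt sZ$ and $A\to B\to T$ is a Markov chain, then
\[
\Nc(B)\,2^{-\Ib(A;T)}\ge\Nc(A)\,2^{-\Ib(B;T)}+s.
\]
\end{lemma}

Fix $X$ of power at most $1$ and put $\nu(t):=\Nc(X+\sqrt tZ)$. Then $\nu$ is nondecreasing, $\nu(t)\le1+t$, and $2^{\Ib(X;X+\sqrt tZ)}=\nu(t)/t$.

\begin{lemma}\label{lem:gain}
If $W=X+\sqrt tZ$, $X\to W\to T$, and $0<s<t$, then
\[
(t-s)\,2^{\Ib(X;T)}\le\nu(t)-\nu(s)\,2^{-\Ib(W;T|X)}.
\]
\end{lemma}
\begin{IEEEproof}
Split the noise to obtain a chain $X\to W'\to W\to T$ in which $W'$ has noise variance $s$. Lemma~\ref{lem:cou} for $(W',W)$ gives
\[
\nu(t)\ge\nu(s)2^{\Ib(W';T)-\Ib(W;T)}+(t-s)2^{\Ib(W';T)}.
\]
Now use $\Ib(W';T)\ge\Ib(X;T)$ in both terms.
\end{IEEEproof}

Next, if $U=A+\sqrt sZ'$ with $Z'$ independent of $(A,Y)$, then
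\begin{equation}\label{eq:split}
\hb(Y)=\Ib(U;Y)+\hb(Y|U)\le\Ib(A;U)+\hb(Y-U).
\end{equation}

Finally, let $\phi(A,s):=\Ib(A;A+\sqrt sZ|X)$, which is nonincreasing in $s$. The last lemma uses the submodularity of the entropy of independent sums (cf.\ \cite{Mad}). It says that the contribution of $B$ adds to that of $A$ if it lies in a range of scales where $A$ has little entropy.

\begin{lemma}\label{lem:window}
If $A$ and $B$ are conditionally independent given $X$, then $\phi(A+B,s)\ge\phi(A,s)$ for all $s>0$, and for $1\le s\le s'$,
\[
\phi(A+B,1)-\phi(A,1)\ge[\phi(B,s)-\phi(B,s')]-[\phi(A,s)-\phi(A,s')].
\]
\end{lemma}
\begin{IEEEproof}
The difference $\phi(A+B,s)-\phi(A,s)=\Ib(B;A+B+\sqrt sZ|X)$ is nonnegative and nonincreasing in $s$. The same holds with $A$ and $B$ exchanged. Hence
\begin{align*}
\phi(A+B,1)-\phi(A,1)&\ge\phi(A+B,s)-\phi(A,s),\\
\phi(A+B,s)-\phi(B,s)&\ge\phi(A+B,s')-\phi(B,s')\ge\phi(A,s')-\phi(B,s').
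\end{align*}
Adding the two lines proves the claim.
\end{IEEEproof}

\section{Network Model and the Cutset Bound}\label{sec:model}

We normalize all expected average power constraints to $1$. Relay $j\in[1:N]$ and destination $d\in[1:L]$ receive
\[
Y_j=\sqrt{S_j}\,X+Z_j,\qquad\Yt_d=\sum_{j=1}^N\gt_{dj}\Xt_j+\Zt_d,
\]
where the noises are independent $\mathrm N(0,1)$ and $S_1\ge\dots\ge S_N>0$. The source maps a uniform message in $[1:2^{nR}]$ to $n$ channel inputs, and each relay input is a function of the past outputs of that relay. The capacity $C$ is the supremum of the rates $R$ at which all destinations can recover the message with vanishing error probability. We write
\[
\Sigma_k:=\sum_{j\ge k}S_j,\qquad H_{dk}:=\sum_{j\le k}|\gt_{dj}|,
\]
with $\Sigma_{N+1}=H_{d0}=0$, and we drop the index $d$ when it is fixed.

Gaussian inputs are optimal in the cutset bound \cite[Sec.~IV]{LK}. Hence
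\begin{equation}\label{eq:cs}
\Lambda:=2^{2\Rcs}=\max\ \min_{d,\;\Jc\subseteq[1:N]}\Bigl(1+\sum_{j\notin\Jc}S_j\Bigr)\bigl(1+v_d(\Jc)\bigr),
\qquad v_d(\Jc):=\Var\Bigl(\sum_{j\in\Jc}\gt_{dj}\Xt_j\Bigm|\Xt(\Jc^c)\Bigr),
\end{equation}
where the maximum is over centered jointly Gaussian $(\Xt_1,\dots,\Xt_N)$ with variances at most $1$.

\section{Partial Decode--Forward with Compression}\label{sec:scheme}

We keep the degraded message sets of \cite{LK} and let some relays also send a compressed observation, which is decoded as in noisy network coding \cite{NNC}. Superposing decoding and compression goes back to Cover and El Gamal \cite{CEG}; see \cite{KU} for diamond channels and \cite{RW} for networks.

\subsection{The Coding Scheme}

The scheme has three ingredients.
\begin{enumerate}
\item Given a time-sharing variable $Q$, the input $X=U_0+\dots+U_N$ is a sum of independent centered Gaussian layers. Put $r_k:=I(U_k;Y_k|U_{k+1}^N,Q)$ for $k\in[1:N]$.
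\item Each relay $j$ in a set $\Kc$ has a description $\Yh_j$. Given $Q$, it is either constant or equal to $Y_j$ plus independent Gaussian noise.
\item The relay inputs are $\Xt_j=\Xb_j+F_j$. Here $(\Xb_1,\dots,\Xb_N)$ is centered jointly Gaussian, the $F_j$ with $j\in\Kc$ are independent $\mathrm N(0,\mu)$, and $F_j=0$ otherwise. Put
\[
V_{dk}:=\Var\Bigl(\sum_{j\le k}\gt_{dj}\Xb_j\Bigm|\Xb_{k+1}^N\Bigr).
\]
\end{enumerate}
Gram--Schmidt orthogonalization starting from $j=N$ gives $\Xb_j=\sum_{i\ge j}c_{ji}\xi_i$ with independent $\xi_i\sim\mathrm N(0,1)$, such that $V_{dk}$ is also the conditional variance given $\xi_{k+1}^N$.

Fix a small $\delta>0$ and a typical time-sharing sequence. Give each message $m$ independent uniform labels $m_k\in[1:2^{n[r_k-\delta]^+}]$, $k\in[1:N]$. Independently draw a $U_0$-codeword for each $m$, and a $U_k$-codeword and a $\xi_k$-codeword for each $(m_k,\dots,m_N)$. For $j\in\Kc$, draw $2^{n(I(Y_j;\Yh_j|Q)+\delta)}$ descriptions, indexed by $l_j$, and an $F_j$-codeword for each pair $(m_N,l_j)$.

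Relay $j$ decodes $m_N,\dots,m_j$ successively, which is possible since $S_j\ge S_k$ for $k\ge j$. If $j\in\Kc$, it also picks a description typical with its observation. It sends $\Xb_j+F_j$ in the next block. A destination looks for the unique message such that, for some indices $l_j$, two tests are passed: its layers are typical with the descriptions, and its $\xi$- and $F$-codewords are typical with the received sequence. The true message passes by the covering and Markov lemmas. Continuous alphabets are handled by the usual discretization \cite[Sec.~3.4]{EGK}.

For a wrong message, let $k$ be the largest index at which its labels differ from the true ones, with $k=0$ if there is none. Up to terms that vanish with $\delta$, the expected number of such messages has exponent $R-\sum_{i>k}r_i$. If this is negative, they cause no error. Otherwise, let $\Ac\subseteq\Kc$ be the set of wrong indices $l_j$. For $k=N$ we take $\Ac=\Kc$ regardless of the indices.

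The layers $U_0,\dots,U_k$ of the wrong message are independent of the transmitted ones. The description codebooks of $\Ac$ are independent of one another, of the source codebooks, and of the descriptions chosen outside $\Ac$. By the joint typicality lemma, the expected number of index tuples on $\Ac$ that pass the first test has exponent at most
\[
\sum_{j\in\Ac}\bigl[I(Y_j;\Yh_j|Q)-I(X;\Yh_j|Q)\bigr]-I(X;\Yh(\Kc\setminus\Ac)|U_{k+1}^N,Q).
\]
The codewords of $\xi_1,\dots,\xi_k$ and of $F_j$, $j\in\Ac$, are independent of the transmitted ones and of the first hop. So each such tuple passes the second test with probability of exponent at most $-\Cg(V_{dk}+\mu\sum_{j\in\Ac}\gt_{dj}^2)$. The union bound yields the following.

\begin{proposition}\label{prop:scheme}
A rate $R$ is achievable if $R<\sum_{i>k}r_i+[J_{dk}(\Ac)]^+$ for all $d$, all $k\in[0:N]$, and all $\Ac\subseteq\Kc$ (only $\Ac=\Kc$ for $k=N$), where
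\[
J_{dk}(\Ac):=I(X;\Yh(\Kc\setminus\Ac)|U_{k+1}^N,Q)-\sum_{j\in\Ac}I(Y_j;\Yh_j|X,Q)+\Cg\Bigl(V_{dk}+\mu\sum_{j\in\Ac}\gt_{dj}^2\Bigr).
\]
\end{proposition}

It is convenient to parametrize the layers by the dual multiple access channel \cite{VJG,CO}. Given $\beta_j\ge0$ with $\sum_j\beta_j\le1$, let $Q$ be constant, $U_0=0$, and
\begin{equation}\label{eq:layers}
D_k:=1+\sum_{j>k}\beta_jS_j,\qquad p_k:=\Var(U_1+\dots+U_k)=\frac{\beta_1+\dots+\beta_k}{D_k}.
\end{equation}
Since $D_k(1+p_kS_k)=D_{k-1}(1+p_{k-1}S_k)$, we have $\sum_{i>k}r_i=\half\log D_k$. For $\Kc=\emptyset$ we recover the scheme of \cite{LK}, whose rate is
\begin{equation}\label{eq:pdf}
\Rpdf=\sup_{\beta,\,\Xb}\ \min_{d,\;k\in[0:N]}\half\log\bigl(D_k(1+V_{dk})\bigr).
\end{equation}
The choice $\beta_j=1/N$ leads to \eqref{eq:LK}.

\subsection{A Gap Below $(1/2)\log N$}

Let $N\ge2$ and set
\[
\gamma:=\frac1{300N},\qquad G:=N-\gamma,\qquad M:=N+\frac1{74}.
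\]
We show that every $R$ with $2^{2R}<\Lambda/G$ meets the conditions of Proposition~\ref{prop:scheme}. Let $X^*$ be a maximizer in \eqref{eq:cs}, and let $v(\cdot)$ refer to it. The parameters below do not depend on the destination, which we fix.

\emph{Case 1: $\Sigma_1\ge MS_N$ or $S_N\le2$.} Only the weakest relay compresses. Let $\Kc=\{N\}$ and $\alpha:=1/(4N)=75\gamma$. Form $\Yh_N$ with noise variance $1/\alpha-1$, so that
\[
I(X;\Yh_N|U_{k+1}^N)=\Cg(\alpha S_Np_k),\qquad I(Y_N;\Yh_N|X)=-\half\log(1-\alpha).
\]
Use \eqref{eq:layers} with
\[
(1-\alpha)\beta_1=\frac{1-\gamma}G,\qquad(1-\alpha)\beta_j=\frac1G\quad(1<j<N),\qquad(1-\alpha)\beta_N=\frac1G-\alpha.
\]
These weights sum to $1$. With $X^{**}$ an independent copy of $X^*$, let $\Xb_j=(X_j^*+X_j^{**})/\sqrt2$ for $j<N$, $\Xb_N=X_N^*/\sqrt2$, and $\mu=1/2$.

We first examine the second hop. For $1\le k<N$, put $v_k:=v([1:k])$ and $v_k':=v([1:k]\cup\{N\})$. Let $w_k$ be the variance of $\sum_{j\le k}\gt_jX^*_j$ given $X^*_{k+1},\dots,X^*_{N-1}$. Projecting this sum on the innovation of $X_N^*$ gives, for some $c\ge0$,
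\[
w_k=v_k+c^2,\qquad v_k'\le v_k+(c+|\gt_N|)^2.
\]
Thus $v_k+v_k'\le2(w_k+\gt_N^2)$. Since conditioning reduces variance, $V_k\ge(v_k+w_k)/2$. By \eqref{eq:cs} and the convexity of $1/x$,
\begin{equation}\label{eq:mac}
1+V_k\ge\frac{\Lambda}{1+\Sigma_{k+1}},\qquad
1+V_k+\frac{\gt_N^2}2\ge1+\frac{3v_k+v_k'}4\ge\frac\Lambda{1+\Sigma_{k+1}-S_N/4}.
\end{equation}

On the first hop, $(1-\alpha)\sum_{j>k}\beta_jS_j=\Sigma_{k+1}/G-\alpha S_N$ for $1\le k<N$. Using $S_j\ge S_N$ and $\alpha\le1/(4G)$, we get
\begin{align*}
D_k(1+\alpha S_Np_k)&=1+\alpha S_N+\sum_{j>k}\beta_j(S_j-\alpha S_N)\ge1+\frac{\Sigma_{k+1}}G,\\
(1-\alpha)D_k&\ge\frac{1+\Sigma_{k+1}-S_N/4}G.
\end{align*}
Together with \eqref{eq:mac}, these give the conditions for $\Ac=\emptyset$ and $\Ac=\{N\}$, respectively.

For $k=N$, note that $v'_{N-1}=v([1:N])$. Hence
\[
V_N+\half\gt_N^2=\half v([1:N])+\half(w_{N-1}+\gt_N^2)\ge\tfrac34v([1:N]),
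\]
and the condition holds because $\frac34(1-\alpha)>1/G$.

For $k=0$, it suffices that $GD_0\ge1+\Sigma_1$, since $\Lambda\le1+\Sigma_1$. As $G\beta_j-1\ge\alpha-\gamma=74\gamma$ for $j<N$,
\[
GD_0-1-\Sigma_1=G-1+\sum_{j<N}(G\beta_j-1)(S_j-S_N)-\gamma S_N
\ge G-1+74\gamma(\Sigma_1-NS_N)-\gamma S_N.
\]
This is nonnegative under either hypothesis of Case 1.

\emph{Case 2: $\Sigma_1<MS_N$ and $S_N>2$.} Now the relays are almost equally strong, and two of them occasionally describe a layer that no relay decodes. Let $\Kc=\{N-1,N\}$, $U_1=\dots=U_{N-1}=0$, $\Xb=\sqrt{2/3}\,X^*$, and $\mu=1/3$. With probability $\theta:=1/(15M)$, the layer $U_0$ has variance $2/S_N$ and both descriptions have noise variance $1/3$. Otherwise $U_0=0$ and the descriptions are constant. The remaining power goes to $U_N$. Then
\[
r_N=\Cg(S_N)-\theta\Cg(2),\qquad I(Y_j;\Yh_j|X,Q)=\theta,\qquad I(X;\Yh(\Kc)|U_N,Q)\ge\theta\Cg(3).
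\]
For $k<N$, writing $y:=\sum_{j\in\Ac}\gt_j^2$, we obtain
\begin{equation}\label{eq:case2}
2^{2(r_N+J_k(\Ac))}\ge
\begin{cases}(1+S_N)(4/3)^\theta,&\Ac=\emptyset,\\(1+S_N)\,48^{-\theta}(1+y/3),&\Ac\ne\emptyset.\end{cases}
\end{equation}
The cut $\Jc=\emptyset$ gives $\Lambda\le M(1+S_N)$. For $\Ac\ne\emptyset$ we claim that
\begin{equation}\label{eq:case2b}
\Lambda\le M(1+S_N)\frac{1+y/3}{1+1/(3M)}.
\end{equation}
This is clear if $y\ge1/M$. If $y<1/M$, put $i=|\Ac|$ and $c=\max(1,M-i)$. The cut $\Jc=\Ac$ gives $\Lambda\le c(1+S_N)(1+iy)$. Since $(1+iy)/(1+y/3)$ increases with $y$ and $c(1+i/M)\le M$, \eqref{eq:case2b} follows.

Now $\theta\ln64<1/(3M+1)\le\ln(1+1/(3M))$, so both expressions in \eqref{eq:case2} are at least $(4/3)^\theta\Lambda/M$. This suffices, because
\[
M(3/4)^\theta\le M(1-\theta/4)=N+\tfrac1{74}-\tfrac1{60}<G.
\]
For $k=N$, we have $2^{2J_N(\Kc)}\ge\frac23\,16^{-\theta}\Lambda>\Lambda/G$. The two cases together prove the following.

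\begin{proposition}\label{prop:upper}
For $N\ge2$, any $L$, and any channel gains, $\Rcs-C\le\half\log\bigl(N-\frac1{300N}\bigr)$.
\end{proposition}

\section{A Converse Beyond the Cutset Bound}\label{sec:converse}

Fix a code of length $n$. In the converse arguments, $X$, $Y_j$, $\Xt_j$, and so on denote its $n$-vectors, and $\nu$ refers to this $X$. Each $\Xt_j$ is a function of $Y_j$, so the relay inputs are conditionally independent given $X$. Put
\[
\Psi:=\min_d2^{\Ib(X;\Yt_d)}.
\]
By Fano's inequality, an upper bound on $\Psi$ that holds for all codes also bounds $2^{2C}$. Since the relay observations have a sufficient statistic with noise variance $1/\Sigma_1$,
\begin{equation}\label{eq:bc}
\Psi\le\Sigma_1\,\nu(1/\Sigma_1).
\end{equation}

For the rest of this section, fix a destination. Define the partial outputs and their relative conditional entropy powers by
\[
T_k:=\sum_{j\ge k}\gt_j\Xt_j+\Zt,\qquad\pi_{k-1}:=\frac{\Nc(T_k|X)}{\Nc(T_1|X)},\qquad k\in[1:N+1].
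\]
Then $T_1=\Yt$ and $\pi_k/\pi_{k-1}=2^{-\Ib(Z_k;T_k|X)}$, so $1=\pi_0\ge\dots\ge\pi_N>0$. The drop $\pi_{k-1}-\pi_k$ measures the noise of relay $k$ that is not masked by the weaker relays.

Apply \eqref{eq:split} with $Y=T_1$, $A=T_k-\Zt$, and $s=1$. The vector $Y-U$ has power at most $2+H_{k-1}^2$, so $\hb(T_1)\le\hb(T_k)+\log(2+H_{k-1}^2)$. Subtracting $\hb(T_1|X)$ gives
\begin{equation}\label{eq:cut}
\Psi\le(2+H_{k-1}^2)\,\pi_{k-1}\,2^{\Ib(X;T_k)},\qquad k\in[1:N+1].
\end{equation}
For $k=N+1$ the last factor equals $1$.

To bound that factor for $k\le N$, we add a virtual relay with observation $\sqrt\sigma X+Z'$, where $\sigma>0$. Let
\[
\Omega_k(\sigma):=\sum_{j\ge k}\sqrt{S_j}Z_j+\sqrt\sigma Z',\qquad\chi_k(\sigma):=1-2^{-\Ib(\Omega_k(\sigma);T_k|X)},
\]
so that $\chi_{N+1}=0$. With $t=1/(\Sigma_k+\sigma)$, the vector $W=X+t\,\Omega_k(\sigma)$ has noise variance $t$. It is a sufficient statistic for $X$ of the virtual observation together with $Y_k,\dots,Y_N$. Hence $X\to W\to T_k$. Lemma~\ref{lem:gain}, \eqref{eq:cut}, and $\pi_{k-1}\le1$ now give
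\begin{equation}\label{eq:master}
\frac\Psi{2+H_{k-1}^2}\le\frac{\nu(t)-\nu(s)+\nu(s)\,\pi_{k-1}\chi_k(\sigma)}{t-s},\qquad0<s<t=\frac1{\Sigma_k+\sigma}.
\end{equation}

Two properties control $\chi_k$. First, $(\Sigma_k+\sigma)\chi_k(\sigma)=\Sigma_k+\sigma-\Nc(\Omega_k(\sigma)|T_k,X)$. By \eqref{eq:epi},
\begin{equation}\label{eq:mono}
(\Sigma_k+\sigma)\chi_k(\sigma)\ \text{ is nonincreasing in $\sigma$ and is at most $\Sigma_k$.}
\end{equation}
Second, $\Omega_k(\sigma)$ is a function of $(Z_k,\Omega_{k+1}(\sigma))$. Given $X$, the noise $Z_k$ determines $\Xt_k$ and is independent of $(\Omega_{k+1}(\sigma),T_{k+1})$. The chain rule therefore gives
\[
\Ib(\Omega_k(\sigma);T_k|X)\le\Ib(Z_k;T_k|X)+\Ib(\Omega_{k+1}(\sigma);T_{k+1}|X),
\]
which is equivalent to
\begin{equation}\label{eq:rec}
\pi_{k-1}\chi_k(\sigma)\le\pi_{k-1}-\pi_k+\pi_k\chi_{k+1}(\sigma).
\end{equation}

\section{The Worst-Case Gap}\label{sec:gap}

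We now construct networks with a large gap. Throughout, $N$ is fixed and each $o(1)$ term is uniform over all codes of all lengths.

\subsection{The Diamond Network}

Let $L=1$, $S_j=\rho^{N+1-j}$, and $\gt_j^2=\rho^j$, where $\rho\to\infty$. Take independent inputs in \eqref{eq:cs}. If $k$ is the first index outside $\Jc$, the value of the cut is at least $\rho^{N+1-k}\rho^{k-1}$. The cut $\Jc=[1:N]$ also has value at least $\rho^N$. Thus $\Lambda\ge\rho^N$.

Put $\sigma_k:=S_k/\sqrt\rho$, $t_k:=1/(\Sigma_k+\sigma_k)$, and $\nu_k:=\nu(t_k)\le1+o(1)$. By \eqref{eq:mono}, $\chi_{k+1}(\sigma_k)\le\Sigma_{k+1}/\sigma_k=o(1)$. For $k\in[2:N]$ we have $(2+H_{k-1}^2)/(t_k-t_{k-1})=(1+o(1))\rho^N$. So \eqref{eq:master} with $s=t_{k-1}$ and \eqref{eq:rec} give
\[
\Psi/\rho^N\le(\nu_k-\nu_{k-1})+(\pi_{k-1}-\pi_k)+o(1),\qquad k\in[2:N].
\]
Moreover, $\Psi\le\nu_1/t_1$ because $t_1<1/\Sigma_1$, and \eqref{eq:cut} applies with $k=N+1$. Hence
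\[
\Psi/\rho^N\le\nu_1+o(1),\qquad\Psi/\rho^N\le\pi_N+o(1).
\]
The sum of these $N+1$ inequalities telescopes to $(N+1)\Psi/\rho^N\le\nu_N+\pi_1+o(1)\le2+o(1)$. We have shown the following.

\begin{proposition}\label{prop:diamond}
The supremum of $\Rcs-C$ over diamond networks with $N$ relays is at least $\half\log\frac{N+1}2$.
\end{proposition}

\subsection{The General Two-Hop Network}

In the preceding network, the noise of a relay is charged only to later cuts. With more destinations we can charge it to the earlier cuts as well, except for \eqref{eq:bc}. To prevent masking, we offer each relay many scales.

Let $N\ge2$, let $\ell$ be an integer, and let both $\rho$ and $\ell$ tend to infinity. Set
\[
\lambda:=\rho^{N+1},\qquad S_1:=\lambda^{\ell+1},\qquad S_j:=\rho^{N+1-j}\quad(j\ge2).
\]
For each $k\in[2:N]$ and each choice of exponents $i_j\in[1:\ell]$, $j\notin\{1,k\}$, there is a destination \emph{of type $k$} with
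\[
\gt_k^2=S_1,\qquad\gt_1^2=S_1/S_k,\qquad\gt_j^2=\lambda^{i_j}\quad(j\notin\{1,k\}).
\]
Note that $S_1/S_k\ge\rho^2\lambda^\ell$. With independent inputs, every cut has value at least $S_1$, as one sees from the cases $1\notin\Jc$, $k\in\Jc$, and the remaining one. Thus $\Lambda\ge S_1$. We will prove that
\begin{equation}\label{eq:goal}
\Psi\le(1+o(1))\frac{S_1}{G_N},\qquad G_N:=\frac{N+\sqrt{N^2-4}}2.
\end{equation}
Since $G_N\le N$, we may assume that $\Psi\ge S_1/N$. For $j\ge2$, define
\[
\Xh_j:=\Xt_j+Z'/\sqrt{\rho S_j},\qquad a_j:=\Ib(Y_j;\Xh_j|X)=\phi\bigl(\Xt_j,1/(\rho S_j)\bigr).
\]

\emph{Step 1: some destination of each type receives all the forwarded noise.} Fix $k$. Start from $A=\sqrt{S_1}\Xt_k$, for which $\phi(A,1)\ge a_k$, and add the relays $j\notin\{1,k\}$ to $A$ one at a time. The $\ell$ intervals $[\rho\lambda^{i-1},\rho\lambda^i]$, $i\in[1:\ell]$, have disjoint interiors. On one of them, say $[s,s']$ with index $i$, the function $\phi(A,\cdot)$ drops by at most $\phi(A,1)/\ell$. Choose $i_j=i$ and $B=\lambda^{i/2}\Xt_j$. Then
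\[
\phi(B,s)=\phi(\Xt_j,\rho^{-N})\ge a_j,\qquad\phi(B,s')\le\log(1+1/\rho).
\]
By Lemma~\ref{lem:window}, adding $B$ raises $\phi(A,1)$ by at least $a_j-\log(1+1/\rho)-\phi(A,1)/\ell$. Finally add relay $1$.

This selects a destination of type $k$, with output $\Yt$. Let $\Phi:=\hb(\Yt|X)-\hb(\Zt)$ be the final value of $\phi(A,1)$. By Lemma~\ref{lem:window} it is at least every intermediate value, so
\[
\Phi\ge\sum_{j\ge2}a_j-N\Phi/\ell-N\log(1+1/\rho).
\]
The power of $\Yt$ is at most $1+N^2S_1$, so $S_1/N\le\Psi\le(1+N^2S_1)2^{-\Phi}$. Hence $\Phi\le\log(N+N^3)$, and therefore $\Phi\ge\sum_{j\ge2}a_j-o(1)$.

\emph{Step 2: one inequality for each type.} Apply \eqref{eq:split} to $\Yt$ and $U=\sqrt{S_1}\Xh_k$. The power of $\Yt-U$ is at most $(1+o(1))S_1/S_k$, and $\Ib(\Xt_k;\Xh_k)=\Ib(X;\Xh_k)+a_k$. Consequently
\[
\Psi\le(1+o(1))\frac{S_1}{S_k}\,2^{\Ib(X;\Xh_k)+a_k-\Phi}.
\]
Put $b_k:=\nu(1/S_k)/(1+1/\rho)\le1$. Lemma~\ref{lem:gain} with $W=Y_k/\sqrt{S_k}$ and $s=1/S_{k-1}$ gives
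\[
2^{\Ib(X;\Xh_k)}\le(1+o(1))\,S_k\,(b_k-b_{k-1}2^{-a_k}).
\]
Also, $\Psi\le(1+o(1))S_1b_1$ by \eqref{eq:bc}. Let $z_1:=1$ and $z_k:=2^{a_2+\dots+a_k}$. Combining these bounds with Step 1, we find $\epsilon=o(1)$ such that $G:=(1+\epsilon)S_1/\Psi$ and $w:=z_N/G$ satisfy
\begin{equation}\label{eq:system}
b_1\ge1/G,\qquad z_kb_k\ge z_{k-1}b_{k-1}+z_{k-1}w,\quad k\in[2:N].
\end{equation}

\emph{Step 3: solving the system.} Since $z_k\ge1\ge b_k$, summing \eqref{eq:system} up to $k=N-1$ gives
\[
z_{N-1}\ge z_{N-1}b_{N-1}\ge c:=1/G+(N-2)w.
\]
The inequality for $k=N$ then reads $Gw=z_N\ge(1+w)c$. By the Cauchy--Schwarz inequality,
\[
G\ge\Bigl(1+\frac1w\Bigr)\Bigl(\frac1G+(N-2)w\Bigr)\ge\Bigl(\frac1{\sqrt G}+\sqrt{N-2}\Bigr)^2.
\]
Thus $\sqrt G-1/\sqrt G\ge\sqrt{N-2}$. This means that $G\ge1$ and $G+1/G\ge N$, that is, $G\ge G_N$, which proves \eqref{eq:goal}.

Since $G_N=N-1/G_N\ge N-2/N$, combining \eqref{eq:goal} with Propositions~\ref{prop:upper} and~\ref{prop:diamond} yields our first main result.

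\begin{theorem}\label{thm:gap}
For every $N\ge2$, the supremum $\Gamma_N$ of $\Rcs-C$ over all two-hop networks with $N$ relays satisfies
\[
\half\log\Bigl(N-\frac2N\Bigr)\le\half\log\frac{N+\sqrt{N^2-4}}2\le\Gamma_N\le\half\log\Bigl(N-\frac1{300N}\Bigr).
\]
In particular, $\Gamma_N=\half\log N-\Theta(N^{-2})$. If only $L=1$ is allowed, the supremum is at least $\half\log\frac{N+1}2$, and hence within half a bit of $\half\log N$.
\end{theorem}

\section{Capacity Approximation Beyond the Cutset Bound}\label{sec:approx}

We turn to arbitrary channel gains. For $x=(x_1,\dots,x_N)$ with $x_1\ge\dots\ge x_N>0$, define
\begin{equation}\label{eq:E}
\Ec_d(x):=\int_0^1\frac{d\tau}{1+\frac14\bigl(\sum_{j:\,\tau x_j>1}|\gt_{dj}|\bigr)^2},\qquad\Ec(x):=\max_d\Ec_d(x).
\end{equation}
With $u_{dk}:=1/(1+H_{dk}^2/4)$, this is the finite sum
\begin{equation}\label{eq:Esum}
\Ec_d(x)=u_{dN}+\sum_{j=1}^N(u_{d,j-1}-u_{dj})\min(1,1/x_j).
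\end{equation}
We evaluate it at $S=(S_1,\dots,S_N)$ and at $\Sigma=(\Sigma_1,\dots,\Sigma_N)$.

\subsection{The Upper Bound}

Fix a code and a destination, and let $\eta_k:=\pi_{k-1}\chi_k(\Sigma_k)$ and $\Delta_k:=\pi_{k-1}-\pi_k$. By \eqref{eq:rec} and \eqref{eq:mono}, $\eta_N\le\Delta_N$, and for $k<N$,
\[
\eta_k\le\Delta_k+\frac{2\Sigma_{k+1}}{\Sigma_{k+1}+\Sigma_k}\,\eta_{k+1}\le\Delta_k+\sqrt{\frac{\Sigma_{k+1}}{\Sigma_k}}\,\eta_{k+1}.
\]
Hence $\sqrt{\Sigma_k}\,\eta_k\le\sum_{j\ge k}\sqrt{\Sigma_j}\,\Delta_j$.

For $\tau\in(0,1]$, let $k=k(\tau)\in[1:N+1]$ be the first index with $\tau\Sigma_k\le1$. If $k=N+1$, then $\Psi/(2+H_N^2)\le\pi_N$ by \eqref{eq:cut}. If $k\le N$, take $\sigma=2/\tau-\Sigma_k\ge\Sigma_k$. By \eqref{eq:mono},
\[
\pi_{k-1}\chi_k(\sigma)\le\tau\Sigma_k\,\eta_k\le\sqrt{\tau\Sigma_k}\,\eta_k\le\sum_{j:\,\tau\Sigma_j\le1}\sqrt{\tau\Sigma_j}\,\Delta_j.
\]
Now \eqref{eq:master} with $t=\tau/2$, $s=\tau/8$, and $\nu(s)\le9/8$ gives
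\[
\frac\Psi{2+H_{k(\tau)-1}^2}\le\frac8{3\tau}\Bigl[\nu(\tau/2)-\nu(\tau/8)+\frac98\sum_{j:\,\tau\Sigma_j\le1}\sqrt{\tau\Sigma_j}\,\Delta_j\Bigr].
\]
We integrate over $\tau$, using
\[
\int_0^1\frac{\nu(\tau/2)-\nu(\tau/8)}\tau\,d\tau\le\int_{1/8}^{1/2}\frac{\nu(t)}t\,dt\le\ln4+\frac38,
\qquad\int_0^{1/\Sigma_j}\sqrt{\frac{\Sigma_j}\tau}\,d\tau=2,
\]
and $\sum_j\Delta_j=1-\pi_N$. The result is
\[
\Psi\int_0^1\frac{d\tau}{2+H_{k(\tau)-1}^2}\le\frac83\ln4+1+6(1-\pi_N)+\pi_N<10.7.
\]
Since $1/(1+H^2/4)\le4/(2+H^2)$ and the destination was arbitrary,
\begin{equation}\label{eq:ub}
2^{2C}\le43/\Ec(\Sigma).
\end{equation}

\subsection{The Lower Bound}

First let $L=1$, and let $j_0$ be the number of relays with $S_j\ge1$. In \eqref{eq:pdf}, take
\[
\beta_j=\frac{u_{j-1}-u_j}{\Ec(S)S_j}\quad(j\le j_0),\qquad\beta_j=0\quad(j>j_0).
\]
By \eqref{eq:Esum}, $\sum_j\beta_j\le1$ and $\Ec(S)\ge u_{j_0}$. Hence $D_k=1+[u_k-u_{j_0}]^+/\Ec(S)\ge u_k/\Ec(S)$ for all $k$.

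It remains to obtain a fixed fraction of the beamforming gain at all cuts at once. Let $\mathsf B$ be a standard Brownian motion and put
\[
\Xb_j:=\frac1{\gt_j}\int_{H_{j-1}}^{H_j}x\,\mathsf B(x^{-2})\,dx,
\]
with $\Xb_j=0$ if $\gt_j=0$. Each $x\mathsf B(x^{-2})$ has unit variance, so $\Var(\Xb_j)\le1$. If $H_k>0$, the variables $\Xb_{k+1}^N$ depend only on the path of $\mathsf B$ up to time $H_k^{-2}$. Conditioning on this path gives
\[
V_k\ge\int_0^{H_k}\!\!\int_0^{H_k}xy\bigl(\max(x,y)^{-2}-H_k^{-2}\bigr)\,dx\,dy=\frac{H_k^2}4.
\]
Thus $D_k(1+V_k)\ge1/\Ec(S)$ for every $k$.

For general $L$, average the $L$ weight vectors $\beta$ designed for the individual destinations. Add independent copies of the $L$ vectors $\Xb$, each scaled by $1/\sqrt L$. Each of $D_k$ and $1+V_{dk}$ loses a factor of at most $L$, so
\begin{equation}\label{eq:lb}
2^{2\Rpdf}\ge\frac1{L^2\,\Ec(S)}.
\end{equation}

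Finally, $\Sigma_j\le\kappa S_j$ by \eqref{eq:kappa}. So the integrand of $\Ec_d(\Sigma)$ at $\tau$ is at least that of $\Ec_d(S)$ at $\kappa\tau$. Integrating over $\tau\le1/\kappa$ gives $\Ec(\Sigma)\ge\Ec(S)/\kappa$. With \eqref{eq:ub} and \eqref{eq:lb}, we arrive at the second main result.

\begin{theorem}\label{thm:approx}
For every Gaussian two-hop relay network,
\[
-\half\log\Ec(S)-\log L\le\Rpdf\le C\le-\half\log\Ec(\Sigma)+\half\log43.
\]
The two outer expressions can be computed with $O(LN)$ operations and differ by at most $\half\log(43\kappa L^2)$. In particular,
\[
C-\Rpdf\le\half\log\kappa+\log L+2.8 .
\]
\end{theorem}

We make two remarks.
\begin{enumerate}
\item If no interval $(x/2,x]$ contains more than $q$ of the SNRs $S_j$, then $\kappa\le2q$. For bounded $q$ and $L$, the gap is thus bounded uniformly in $N$. The networks of Proposition~\ref{prop:diamond} have $\kappa\to1$, so the cutset bound cannot give such a result.
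\item The term $\half\log\kappa$ is necessary for partial decode--forward. If $S_1=\dots=S_N$, then $\kappa=N$ and $\Rpdf\le\Cg(S_1)$, whereas compression achieves rates approaching $\Cg(NS_1)$ as the second hop becomes strong.
\end{enumerate}

\section{Concluding Remarks}

The gap of $\half\log N$ in \cite{LK} can be reduced for every $N\ge2$, but only by $\Theta(N^{-2})$ bits. In the networks of Proposition~\ref{prop:diamond}, all but a constant part of this gap is due to the cutset bound itself. When the number of destinations and the number of relays per octave are bounded, the bound \eqref{eq:ub} removes the dependence on $N$.

We have not determined the constant in the $N^{-2}$ term, or the last half bit of the worst-case gap for $L=1$. More importantly, Theorem~\ref{thm:approx} falls short of a constant-gap approximation for all diamond networks, because $\kappa$ can be as large as $N$. Relays of similar strength can combine their observations over the air, as in the symmetric network \cite{ND}. How much of this gain survives when stronger relays share the second hop remains open.

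\end{document}
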